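\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\act}{act}
\newcommand*{\level}{\mathcal L}
\newcommand*{\Z}{\mathbf{Z}}
\newcommand*{\GGS}{\textsf{GGS}}

\begin{document}
\title{Weakly maximal subgroups in weakly branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a finitely generated branch group, every finite subgroup is known to lie in uncountably many weakly maximal subgroups. We extend this, with a continuum of automorphism equivalence classes, to all finitely generated weakly branch groups of bounded activity and to all finitely generated weakly regular branch groups of subexponential activity. We also determine exactly which finitely generated weakly branch groups have all their parabolic subgroups weakly maximal. Two groups generated by finite automata on the binary tree show that the natural further extensions are false. One is weakly regular branch and has only countably many weakly maximal subgroups. The other is regular branch and has only countably many that are not parabolic.
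\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $G$ be a group of automorphisms of a locally finite rooted tree $T$ (the definitions are collected in Section~\ref{sec:preliminaries}). A subgroup of $G$ is \emph{weakly maximal} if it has infinite index and every strictly larger subgroup has finite index. The basic examples are due to Bartholdi and Grigorchuk \cite{BG}: when $G$ is branch, the stabilizers of points of $\partial T$, called \emph{parabolic subgroups}, are weakly maximal.

Bou-Rabee, Leemann and Nagnibeda \cite{BLN} proved that if $G$ is a finitely generated regular branch group and $Q\leq G$ is finite, then $G$ has uncountably many automorphism equivalence classes of weakly maximal subgroups containing $Q$. They deduced that there are uncountably many non-parabolic classes, provided that some finite subgroup fixes no point of $\partial T$. See \cite{KT} for an application to spinal groups. The strongest later results that we know are those of Leemann \cite{Leemann}. He showed that in any branch group a finite subgroup lies in a continuum of weakly maximal subgroups, and that a continuum of non-parabolic ones exists as soon as the group is not torsion-free. He also classified the weakly maximal subgroups of the first Grigorchuk group and of the torsion \GGS{} groups.

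Two hypotheses thus remain: that the group be branch rather than weakly branch, and, for the non-parabolic statement, that it have torsion. We weaken both, and we show that neither can simply be deleted.

Write $H_w$ for the group induced on the subtree $T_w$ by the stabilizer of $w$ in $H$. We call a weakly branch group $G$ \emph{sectionally branch} if for every vertex $v$ there is $w\in T_v$ such that $\Rist_G(v)_w$ has finite index in $G_w$. Branch groups satisfy this with $w=v$.

\begin{thm}\label{MainThm}
Let $G$ be a finitely generated sectionally branch group. Let $Q\leq G$ be a finite subgroup or, more generally, a subgroup with uncountably many finite orbits on $\partial T$. Then $G$ has $2^{\aleph_0}$ automorphism equivalence classes of weakly maximal subgroups containing $Q$.

If uncountably many of these finite orbits have more than one point, for instance if $Q$ is finite and non-trivial, then $2^{\aleph_0}$ of these classes contain no parabolic subgroup.
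\end{thm}

The next result characterizes the hypothesis and verifies it for two large families.

\begin{thm}\label{ThmCriterion}
A finitely generated weakly branch group $G$ is sectionally branch if and only if all its parabolic subgroups are weakly maximal. This is the case if $G$ has bounded activity, and also if $G$ is weakly regular branch and has subexponential activity.
\end{thm}

Here are two consequences for groups that are not branch, the first of which is torsion-free.

\begin{cor}\label{MainCor}
The Basilica group, and the \GGS{} group with constant defining vector on the $p$-regular tree for any odd prime $p$, have $2^{\aleph_0}$ automorphism equivalence classes of weakly maximal subgroups, all distinct from the classes of parabolic subgroups.
\end{cor}

One would like Theorem~\ref{MainThm} to hold for all finitely generated weakly branch groups. It does not, even for $Q=\{1\}$, and even if the only change made to the hypotheses of \cite{BLN} is to replace ``regular branch'' by ``weakly regular branch''. Below, the boundary of the binary tree is identified with the ring $\Z_2$ of $2$-adic integers.

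\begin{thm}\label{ThmWeak}
There is a weakly regular branch group $\Omega$, generated by five finite-state automorphisms of the binary tree, that has only countably many weakly maximal subgroups. The stabilizer in $\Omega$ of $\xi\in\Z_2$ is weakly maximal if and only if $\xi$ is rational.
\end{thm}

So the assumption on activity in Theorem~\ref{ThmCriterion} cannot be dropped. The weak maximality of parabolic subgroups is sometimes quoted for all weakly branch groups, as in the introduction of \cite{GV}; it does need an additional hypothesis.

One would also like to remove the torsion hypothesis from the non-parabolic statements of \cite{BLN} and \cite{Leemann}. This is impossible too, already in the class of groups studied in \cite{BLN}.

\begin{thm}\label{ThmBranch}
There is a torsion-free regular branch group $\Lambda$, generated by four finite-state automorphisms of the binary tree, that has only countably many non-parabolic weakly maximal subgroups.
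\end{thm}

We do not claim that being sectionally branch is necessary for having uncountably many weakly maximal subgroups, and we do not characterize the weakly branch groups with the latter property.

In \S\ref{sec:preliminaries} we recall the background and construct $\Lambda$ and $\Omega$. Theorems~\ref{MainThm} and~\ref{ThmCriterion} and Corollary~\ref{MainCor} are proved in \S\ref{sec:positive}. Theorems~\ref{ThmWeak} and~\ref{ThmBranch} are proved together in \S\ref{sec:negative}, by showing that the subgroups concerned have finitely generated groupoids of germs.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Weakly branch groups}
The vertices of $T$ are the finite words $x_1\cdots x_n$ with $x_i\in X_i$, where the $X_i$ are finite alphabets of at least two letters. The words of length $n$ form the level $\level_n$, the words starting with $v$ form the subtree $T_v$, and the infinite words form the boundary $\partial T$. Automorphisms act on the left, and the \emph{section} $g|_v$ is defined by $g(vw)=g(v)\,g|_v(w)$. For $H\leq\Aut(T)$ we have $H_v=\{h|_v : h\in\Stab_H(v)\}$. If $H$ has finite index in $G$, then $H_v$ has finite index in $G_v$. Since $H$ acts by isometries, its orbit closures partition $\partial T$ and it acts minimally on each of them. In particular an orbit closure is either open or nowhere dense.

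The \emph{rigid stabilizer} $\Rist_G(v)$ consists of the elements of $G$ that are trivial outside $T_v$, and $\Rist_G(n)$ is the product of these groups over $v\in\level_n$. A group $G$ that is transitive on every level is \emph{weakly branch} if every $\Rist_G(v)$ is non-trivial, and \emph{branch} if every $\Rist_G(n)$ has finite index.

Suppose that $T$ is $d$-regular. We write $g=(g_0,\dots,g_{d-1})$ for an automorphism that fixes $\level_1$ and has these sections. As in \cite{BLN}, $G$ is \emph{self-similar} if $G_v=G$ for every $v$. A level-transitive self-similar group is \emph{weakly regular branch} over a subgroup $K\neq\{1\}$ if $K\times\dots\times K\leq K$ in this notation. It is \emph{regular branch} over $K$ if moreover $K$ has finite index; it is then branch.

Let $Y$ be a finite symmetric generating set of $G$, and let $\act(m)$ be the number of pairs $(s,v)\in Y\times\level_m$ with $s|_v\neq1$. Following Sidki \cite{Sidki}, we say that $G$ has \emph{bounded} or \emph{subexponential activity} if this function is bounded or subexponential. An element of word length $\ell$ has at most $\ell\act(m)$ non-trivial sections on $\level_m$, so these notions do not depend on $Y$.

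A group satisfies \emph{max-n} if its ascending chains of normal subgroups stabilize. We shall use the following known results.
\begin{enumerate}
\item[(F1)] Every automorphism of a weakly branch group is induced by conjugation by a homeomorphism of $\partial T$ \cite[Theorem 7.3]{LN}. It therefore permutes the parabolic subgroups.
\item[(F2)] Every non-trivial normal subgroup of a weakly branch group $G$ contains the derived subgroup $\Rist_G(n)'$ for some $n$ (\cite[proof of Theorem 4]{Gri}; see also \cite{Francoeur}).
\item[(F3)] Finitely generated virtually metabelian groups satisfy max-n \cite{Hall}, and max-n passes to subgroups of finite index \cite{Wilson}.
\end{enumerate}

\begin{lem}\label{lem:orbit}
If $G$ is weakly branch and $v$ is a prefix of $\xi\in\partial T$, then the orbit $\Rist_G(v)\xi$ is infinite.
\end{lem}
\begin{proof}
The group $\Rist_G(v)$ is normal in $\Stab_G(v)$, whose orbits in $\partial T_v$ are dense in $\partial T_v$. If it fixed $\xi$ it would therefore be trivial. Applying this to longer and longer prefixes of $\xi$ gives points of the orbit that are distinct from $\xi$ and converge to it.
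\end{proof}

\subsection{The groups $\Lambda$ and $\Omega$}\label{sec:examples}
Identify the boundary of the binary tree with $\Z_2$, reading the least significant digit first. The vertices of level $n$ become the cosets of $2^n\Z_2$, which we call \emph{balls} of level $n$. Put $\Sigma_j=2^j(1+8\Z_2)$ for $j\geq0$, and define
\begin{align*}
t(\xi)&=\xi+1, & x(\xi)&=\xi+4\ \text{ on }2\Z_2, & b(\xi)&=\xi+2^{j+4}\ \text{ on }\Sigma_j,\\
\mu(\xi)&=9\xi, & y(\xi)&=\xi+8\ \text{ on }4\Z_2,
\end{align*}
where $x$, $y$ and $b$ are the identity elsewhere. Thus $t$ is the odometer, with $t(0w)=1w$ and $t(1w)=0\,t(w)$, and
\[
t^2=(t,t),\quad x=(t^2,1),\quad y=(x,1),\quad b=(b,y),\quad \mu=(\mu,t^4\mu).
\]
Each of these automorphisms has finitely many distinct sections. (Affine maps of $\Z_2$ were studied as automata in \cite{BS}.) We set
\[
\Lambda=\langle t,x,y,b\rangle,\qquad \Omega=\langle t,x,y,b,\mu\rangle .
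\]
Both groups are level-transitive, and the formulas above show that both are self-similar.

\begin{prop}\label{prop:branch}
Let $M=\Stab_\Lambda(1)$ and let $K$ be the subgroup generated by the squares of all elements of $M$. Then $\Lambda$ is regular branch over $K$, and $\Omega$ is weakly regular branch over $K$.
\end{prop}
\begin{proof}
Write $\bar g=tgt^{-1}$. If $g=(g_0,g_1)$, then $\bar g=(\bar g_1,g_0)$. Hence
\[
\bar x=(1,t^2),\qquad \bar y=(1,x),\qquad \bar b=(\bar y,b),
\]
and $M$ is generated by $t^2,x,\bar x,y,\bar y,b,\bar b$. The subgroup $K$ is normal in $\Lambda$, contains $M'$ and has finite index.

Let $L=\{g\in\Lambda : (g,1)\in M'\}$. It is normal in $\Lambda$ because $M_0=\Lambda$. Conjugating by $t$ shows that $g\in L$ if and only if $(1,g)\in M'$. We claim that $M'\leq L$.

Since $(t^2,1)$ and $(x,1)$ lie in $M$ and $M_0=\Lambda$, taking commutators shows that $t^2$ and $x$ are central modulo $L$. Hence so is $\bar x$. The elements $x$ and $y$ commute, so $[b,\bar y]=(1,[y,x])=1$. Also $[y,\bar y]=1$, the supports being disjoint. Therefore
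\[
[b,\bar b]=(1,[y,b]),\qquad [b,t^2bt^{-2}]=([b,\bar b],1),
\]
and so $[y,b]$ and $[b,\bar b]$ lie in $L$. The two remaining pairs of generators, $\{\bar y,\bar b\}$ and $\{y,\bar b\}$, are handled by conjugating by $t$, since $t^2$ is central modulo $L$. This proves the claim.

Now let $L_1=\{g\in\Lambda:(g,1)\in K\}$, a normal subgroup of $\Lambda$ containing $M'$. It contains $t^4$ and $x^2$, because $(t^4,1)=x^2$ and $(x^2,1)=y^2$. From $t^4=x\bar x$ we get
\[
x^2=(x\bar x,1)=y\cdot t^2yt^{-2}\in y^2M',
\]
so $y^2\in L_1$. Then $(1,y^2)\in K$, so $(b^2,1)=b^2(1,y^2)^{-1}\in K$ and $b^2\in L_1$. As $K$ is the normal closure of $M'$ and $t^4,x^2,y^2,b^2$, we obtain $K\leq L_1$. Hence $K\times K\leq K$.
\end{proof}

The next lemma is the usual parity criterion for level-transitivity. The same phenomenon occurs in the Brunner--Sidki--Vieira group \cite{BSV}.

\begin{lem}\label{lem:parity}
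If $g\in\Lambda$ moves $\xi\in\Z_2$, then $g$ preserves some ball containing $\xi$ and acts minimally on it. In particular $\Lambda$ is torsion-free.
\end{lem}
\begin{proof}
Let $\pi\colon\Lambda\to\Z/2\Z$ be the action on $\level_1$. We have $\pi(g)=\pi(g|_0)+\pi(g|_1)$, since both sides are homomorphisms and they agree on the generators. So if $\pi(g)=1$, then $g$ swaps the vertices of $\level_1$ and $\pi(g^2|_0)=\pi(g|_1\,g|_0)=1$. By induction $g$ is transitive on every level. Apply this to $g|_v$, where $v$ is the longest prefix of $\xi$ fixed by $g$.
\end{proof}

At an irrational point, every $g\in\Omega$ agrees locally with an affine map of slope $9^{\chi(g)}$, where $\chi(g)$ is the exponent sum of $\mu$ in any word representing $g$. This defines an epimorphism $\chi\colon\Omega\to\Z$ that vanishes on $\Lambda$.

\begin{lem}\label{lem:maxn}
For every $n$, the image of $\Lambda$ in $\Omega/\Rist_\Omega(n)$ is a finite normal subgroup, and the quotient by it is generated by $\mu$. All subgroups of finite index in $\Lambda$ and in $\Omega$ satisfy max-n.
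\end{lem}
\begin{proof}
The image is finite because $\Lambda$ is branch. Multiplication by $9$ preserves $2\Z_2$, $4\Z_2$ and each $\Sigma_j$, so $\mu g\mu^{-1}=g^9$ for $g\in\{t,x,y,b\}$. Conjugation by $\mu$ thus maps the finite image into itself, hence onto itself.

Consequently $G/\Rist_G(n)$ is virtually cyclic for $G\in\{\Lambda,\Omega\}$, and $G/\Rist_G(n)'$ is virtually metabelian. By (F2) and (F3) every proper quotient of $G$ satisfies max-n. Hence so does $G$, and so do its subgroups of finite index.
\end{proof}

\section{The proofs of Theorem \ref{MainThm}, Theorem \ref{ThmCriterion} and Corollary \ref{MainCor}}\label{sec:positive}

Throughout this section $G$ is a finitely generated weakly branch group. Call a non-empty finite set $C\subset\partial T$ \emph{homogeneous} if its setwise stabilizer $\Stab_G(C)$ is transitive on it. The first lemma isolates the part of the argument of \cite{BG,Leemann} that does not use the branch property.

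\begin{lem}\label{lem:criterion}
Let $C$ be homogeneous and $W=\Stab_G(C)$. Then $W$ has infinite index and $C$ is its only finite orbit on $\partial T$. Moreover, $W$ is weakly maximal if and only if $W\Rist_G(n)$ has finite index for every $n$.
\end{lem}
\begin{proof}
The group $W$ contains $\Rist_G(v)$ whenever $\partial T_v$ misses $C$. So by Lemma~\ref{lem:orbit} every point outside $C$ has an infinite $W$-orbit. The same lemma shows that $W$ has infinite index and contains no $\Rist_G(n)$. This gives the ``only if'' part.

Conversely, let $g\notin W$ and choose $\xi\in C$ with $g\xi\notin C$. Let $u$ be a prefix of $\xi$, of length $n$, so long that $\partial T_{gu}$ misses $C$. Then $\langle W,g\rangle$ contains $g^{-1}\Rist_G(gu)g=\Rist_G(u)$. Conjugating by $W$, we see that it contains the rigid stabilizer of the prefix of length $n$ of every point of $C$. The rigid stabilizers of the other vertices of $\level_n$ lie in $W$. Hence $\langle W,g\rangle\geq W\Rist_G(n)$.
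\end{proof}

A point $\xi\in\partial T$ is \emph{regular} if every element of $G$ that fixes $\xi$ fixes a neighbourhood of $\xi$ pointwise. Regular points exist by Baire's theorem, since the boundary of each fixed-point set is nowhere dense.

\begin{prop}\label{prop:equiv}
The following are equivalent.
\begin{enumerate}
\item $G$ is sectionally branch.
\item $\Stab_G(C)$ is weakly maximal for every homogeneous set $C$.
\item Every parabolic subgroup is weakly maximal.
\item The stabilizer of some regular point is weakly maximal.
\end{enumerate}
\end{prop}
\begin{proof}
(1)$\Rightarrow$(2). If $\Rist_G(v)_w$ has finite index in $G_w$ for one $w\in T_v$, then the same holds for all vertices of $T_v$ on the level of $w$, by conjugation in $\Stab_G(v)$. It then holds on all deeper levels as well.

Let $C=\{\xi_1,\dots,\xi_k\}$. It is enough to check the condition of Lemma~\ref{lem:criterion} for large $n$, so assume that the prefixes $v_i\in\level_n$ of the $\xi_i$ are distinct. Choose $m\geq n$ such that $\Rist_G(v_i)_{w_i}$ has finite index in $G_{w_i}$ for all $i$, where $w_i\in\level_m$ is the prefix of $\xi_i$. Then
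\[
U=\{g\in\Stab_G(m) : g|_{w_i}\in\Rist_G(v_i)_{w_i}\text{ for all }i\}
\]
has finite index in $G$. Given $g\in U$, choose $r_i\in\Rist_G(v_i)$ fixing $w_i$ with $r_i|_{w_i}=g|_{w_i}$. The element $g(r_1\cdots r_k)^{-1}$ is trivial on every $T_{w_i}$, so it fixes $C$. Thus $U\leq\Stab_G(C)\Rist_G(n)$.

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear.

(4)$\Rightarrow$(1). Let $P$ be the stabilizer of the regular point $\xi$, and let $v\in\level_n$ be a prefix of $\xi$. The group $P\Rist_G(v)=P\Rist_G(n)$ has finite index by Lemma~\ref{lem:criterion}, so it is finitely generated. It therefore equals $P_0\Rist_G(v)$ for a finitely generated $P_0\leq P$. By regularity, $P_0$ is trivial on $T_w$ for some prefix $w\in T_v$ of $\xi$. Hence $\Rist_G(v)_w=(P_0\Rist_G(v))_w$ has finite index in $G_w$. Every vertex of $\level_n$ lies in the orbit of $v$, and $n$ was arbitrary.
\end{proof}

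For $\xi\in\partial T$, let $F_m(\xi)$ be the finite set of points of $G\xi$ that differ from $\xi$ at most in the first $m$ letters. It is standard that low activity gives these sets a small boundary; see for instance \cite{JNS}. We play this against the size of the orbits of a normal subgroup.

\begin{lem}\label{lem:paths}
Let $N$ be a normal subgroup of $G$. If $|N\xi\cap F_m(\xi)|>\act(m)$ for some $m$, then $\Stab_G(\xi)N$ has finite index in $G$.
\end{lem}
\begin{proof}
Put $F=F_m(\xi)$. Call $(s,\eta)\in Y\times F$ an \emph{exit} if $s\eta\notin F$. In that case $s$ has a non-trivial section at the prefix of length $m$ of $\eta$, and this prefix determines $\eta$. So there are at most $\act(m)$ exits.

The index of $\Stab_G(\xi)N$ is the number of $N$-orbits in $G\xi$. If it is infinite, some of these orbits miss $F$. Let $s_\ell\cdots s_1$ be a shortest word in $Y$ that carries $N\xi$ to such an orbit. The orbits $s_i\cdots s_1N\xi$, for $0\leq i\leq\ell$, are then pairwise distinct. Consequently the paths $(s_i\cdots s_1\eta)_{0\leq i\leq\ell}$, for $\eta\in N\xi\cap F$, are pairwise disjoint. Each starts in $F$ and ends outside $F$, so each uses an exit. This gives more than $\act(m)$ exits, a contradiction.
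\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCriterion}]
The first assertion is contained in Proposition~\ref{prop:equiv}.

Under either assumption on the activity, $\act(m)/|\level_m|\to0$. So for almost every $\xi$, with respect to the uniform measure, each $g\in G$ has a trivial section at some prefix of $\xi$. Such a point is regular, and $G\xi$ is the increasing union of the sets $F_m(\xi)$. By Proposition~\ref{prop:equiv} and Lemma~\ref{lem:criterion}, it suffices to find one such $\xi$ for which Lemma~\ref{lem:paths} applies to $N=\Rist_G(n)$ for every $n$.

If the activity is bounded, any such $\xi$ will do, because $N\xi$ is infinite by Lemma~\ref{lem:orbit}.

Suppose now that $G$ is weakly regular branch over $K$ on the $d$-regular tree, with subexponential activity. Let $1\neq k\in K$. On deep levels, the proportion of vertices moved by $k$ is bounded away from $0$, while the proportion at which $k$ has a non-trivial section tends to $0$. So there is a word $u$, of length $c$ say, with $k(u)\neq u$ and $k|_u=1$. For every vertex $v$, the group $\Rist_G(v)$ contains an element acting as $k$ on $T_v$. It sends $vu\omega$ to $v\,k(u)\,\omega$ for every infinite word $\omega$.

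Cut $\xi$ into consecutive blocks of length $c$. For almost every $\xi$, the blocks equal to $u$ have frequency $d^{-c}$. Any finite set of such blocks lying beyond the $n$th letter can be changed to $k(u)$ by an element of $N$, leaving all other letters unchanged. Hence there is $\varepsilon>0$ with $|N\xi\cap F_m(\xi)|\geq2^{\varepsilon m}>\act(m)$ for all large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The points with a finite $Q$-orbit form an $F_\sigma$ set, and so do the points whose orbit is finite and has more than one element. An uncountable $F_\sigma$ subset of $\partial T$ has cardinality $2^{\aleph_0}$. Thus $Q$ has $2^{\aleph_0}$ finite orbits $C$, and under the additional hypothesis $2^{\aleph_0}$ of them satisfy $|C|>1$. That hypothesis holds if $Q$ is finite and non-trivial, since $Q$ then moves every point of a non-empty open set.

Each such $C$ is homogeneous. The subgroups $\Stab_G(C)$ contain $Q$ and are weakly maximal by Proposition~\ref{prop:equiv}. By Lemma~\ref{lem:criterion} they are pairwise distinct, and they fix no boundary point when $|C|>1$. Since $G$ is finitely generated, $\Aut(G)$ is countable, so they fall into $2^{\aleph_0}$ classes. By (F1), the class of a non-parabolic subgroup contains no parabolic subgroup.
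\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
These groups are weakly branch \cite{GZ,FGU} and have bounded activity, so Theorems~\ref{ThmCriterion} and~\ref{MainThm} apply. In the \GGS{} group, let $Q$ be generated by the rooted automorphism of order $p$. The Basilica group is generated by $\beta=(1,\gamma)$ and an element $\gamma$ that swaps the vertices of $\level_1$ and satisfies $\gamma^2=(\beta,\beta)$. Every point of $\partial T_{00}$ has an orbit of size $2$ under $Q=\langle\gamma\rangle$.
\end{proof}

\section{The proofs of Theorem \ref{ThmWeak} and Theorem \ref{ThmBranch}}\label{sec:negative}

In this section $G$ is either $\Lambda$ or $\Omega$. We put
\[
A=\langle t\rangle,\ \Delta=\Z\quad\text{if }G=\Lambda,\qquad\qquad
A=\langle t,\mu\rangle,\ \Delta=\Z[1/3]\quad\text{if }G=\Omega .
\]
Thus $A$ consists of the maps $\xi\mapsto 9^k\xi+c$ with $c\in\Delta$, where $k=0$ if $G=\Lambda$. We write $t^c$ for the translation by $c$. For $0\neq\delta\in\Delta$ we put $\Theta_\delta=\{t^c:c\in\delta\Delta\}$. We need two elementary facts when $G=\Omega$.
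\begin{enumerate}
\item[(A1)] A subgroup of $A$ that contains $t^\delta\neq1$ and an element of slope $9^k\neq1$ contains all the $t^{9^{ki}\delta}$, $i\in\Z$. It therefore contains $\Theta_\delta$ and has finite index. So a subgroup of $A$ that does not consist of translations is cyclic or of finite index, and in both cases finitely generated.
\item[(A2)] An element $a\in A$ of slope $9^k\neq1$ has a unique fixed point $z$ in the field of $2$-adic numbers, and $z$ is rational. The centralizer of $a$ in $A$ is the cyclic group $\Stab_A(z)$. For $\xi\in\Z_2\setminus\{z\}$, the closure of $\langle a\rangle\xi$ is the ball $\xi+(\xi-z)(9^k-1)\Z_2$.
\end{enumerate}

For $e\in\Delta$, let $b^e$ act on each $\Sigma_j$ as the translation by $2^{j+4}e$, and trivially elsewhere. For $m\in\Delta$ put $b_m^e=t^mb^et^{-m}$. If $a\in A$ has slope $9^k$, then
\begin{equation}\label{eq:conj}
a\,b_m^e\,a^{-1}=b_{a(m)}^{9^ke}.
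\end{equation}
We say that $g$ is \emph{affine} on a set if it agrees there with a single element of $A$. A germ is \emph{affine} if it is a germ of an element of $A$, and \emph{singular} otherwise.

\begin{lem}\label{lem:germs}
Let $g\in G$.
\begin{enumerate}
\item The germ of $g$ at a point outside $\Delta$ is affine. Its germ at $m\in\Delta$ is that of $ab_m^e$ for some $a\in A$ and $e\in\Delta$, and is singular exactly when $e\neq0$.
\item The number of balls of level $n$ on which $g$ is not affine is bounded independently of $n$.
\end{enumerate}
\end{lem}
\begin{proof}
The generators preserve $\Delta$, and their only singular germ is that of $b$ at $0$. So (1) follows from \eqref{eq:conj} by induction on word length. The number in (2) is subadditive in $g$ and invariant under inversion. It is at most $3$ for each generator. For example, $b$ is affine on every ball of level $n$ except possibly $2^n\Z_2$, $2^{n-1}(1+2\Z_2)$ and $2^{n-2}(1+4\Z_2)$.
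\end{proof}

By a germ of a subgroup we mean a germ of one of its elements. A germ is \emph{over} a set $D$ if its source and target lie in $D$.

\begin{defn}
A subgroup $S\leq G$ is \emph{tame over} $D\subseteq\Z_2$ if there is a finitely generated $H\leq S$ such that every germ of $S$ over $D$ is a germ of $H$. It is \emph{tame} if it is tame over $\Z_2$.
\end{defn}

\begin{lem}\label{lem:count}
The group $G$ has only countably many tame weakly maximal subgroups.
\end{lem}
\begin{proof}
For $H\leq G$, let $\widehat H$ be the group of those $g\in G$ all of whose germs are germs of $H$. This is the intersection of $G$ with the topological full group of $H$; compare \cite{GV}. A tame weakly maximal subgroup $W$ satisfies $H\leq W\leq\widehat H$ for some finitely generated $H$. If $\widehat H$ has infinite index, then $W=\widehat H$, which leaves countably many possibilities. It remains to show that $W$ is finitely generated when $\widehat H$ has finite index.

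In that case $\widehat H$ has a finite symmetric generating set. By compactness there is $n$ such that, on each ball of level $n$, each generator agrees with some element of $H$. The same then holds for every element of $\widehat H$. So for all $v\in\level_n$ the group $H_v=\widehat H_v$ has finite index in $G_v=G$. Therefore $\Stab_W(n)$ is a subdirect product of finitely many subgroups of finite index in $G$. These are finitely generated and satisfy max-n, by Lemma~\ref{lem:maxn}.

Such a subdirect product is finitely generated, by induction on the number of factors. Indeed, the kernel of the projection that forgets the last factor is a normal subgroup of that factor. It is thus the normal closure of finitely many elements, both in that factor and in the subdirect product. Hence $\Stab_W(n)$ and $W$ are finitely generated.
\end{proof}

The main step is the following.

\begin{prop}\label{prop:tame}
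Let $S\leq G$, and let $h\in S$ preserve a ball $D$ and act minimally on it. If $G=\Omega$, assume that $\chi(h)\neq0$. Then $S$ is tame over some ball contained in $D$.
\end{prop}

We fix $S$, $h$ and $D$. An element with a germ over $D$ preserves $D$, so we may assume that $S$ preserves $D$. For a ball $E\subseteq D$ we define
\begin{itemize}
\item $A_E$, the group of those $a\in A$ that preserve $E$ and agree on all of $E$ with an element of $S$;
\item $J_E$, the set of those $a\in A$ that preserve $E$ and agree on some non-empty open subset of $E$ with an element of $S$.
\end{itemize}
If $E'\subseteq E$, then every element of $A_E$ has a positive power in $A_{E'}$. The three claims below cover all cases, and so prove Proposition~\ref{prop:tame}.

\begin{claim}\label{FirstClaim}
If $A_E=\{1\}$ for every ball $E\subseteq D$, then $S$ is tame over $D$.
\end{claim}
\begin{proof}
We first treat the affine germs. Let $H\leq S$ contain $h$. For balls $E,E'\subseteq D$ of level $n$, write $E\sim_HE'$ if some element of $H$ is affine on $E$ and maps it onto $E'$. This is an equivalence relation; let $c_n(H)$ be its number of classes. By the hypothesis, two elements of $S$ that are affine on $E$ and map it onto $E'$ agree on $E$.

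The element $h$ permutes the balls of level $n$ in $D$ in a single cycle. By Lemma~\ref{lem:germs} it is affine on all but at most $B$ of them, for some $B\geq1$ independent of $n$. Hence $c_n(H)\leq B$. Choose a finitely generated $H\leq S$ containing $h$ for which $\liminf_n c_n(H)$ is as small as possible.

Suppose that $g\in S$ has an affine germ at $\xi\in D$ that is not a germ of $H$. For all large $n$, the ball $E$ of level $n$ containing $\xi$ then satisfies $E\sim_{\langle H,g\rangle}gE$ and $E\not\sim_HgE$. So $c_n(\langle H,g\rangle)\leq c_n(H)-1$ for all large $n$, against the choice of $H$. Thus every affine germ of $S$ over $D$ is a germ of $H$.

Call two singular germs of $S$ over $D$ \emph{equivalent} if one is obtained from the other by composing on both sides with affine germs of $S$. We show that there are at most $16!\,B^2$ equivalence classes. Adding to $H$ one element for each class will finish the proof.

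Take a finite family of more than $16!\,B^2$ singular germs, say of $g_i\in S$ at $m_i\in D$. For large $n$, each $g_i$ agrees with some $a_ib_{m_i}^{e_i}$, where $e_i\neq0$, on the ball $E_i$ of level $n$ containing $m_i$. Choose one ball of level $n$ in each class of $\sim_S$. After replacing the germs by equivalent ones and using \eqref{eq:conj}, we may assume that all the $E_i$ and $g_iE_i$ are among the chosen balls.

A ball of level $n$ contains $16$ balls of level $n+4$. By the pigeonhole principle there are two indices, say $1$ and $2$, such that $E_1=E_2=:E$ and $a=a_2^{-1}a_1$ preserves each of the $16$ balls of level $n+4$ in $E$. On $E$ we have
\[
g_2^{-1}g_1=b_{m_2}^{-e_2}\,a\,b_{m_1}^{e_1}.
\]
For $m\in E\cap\Delta$, the element $b_m^e$ is trivial on the ball $m+2^nr+2^{n+4}\Z_2$ unless $r\equiv0,1,2,4,8$ or $9$ modulo $16$. So it is trivial on at least $10$ of the $16$ balls. There is therefore a ball $E_0$ among them on which both $b_{m_1}^{e_1}$ and $b_{m_2}^{e_2}$ are trivial. Then $a\in A_{E_0}$, so $a=1$.

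Suppose that $m_1\neq m_2$. Since $-1\notin1+8\Z_2$, the numbers $m_1-m_2$ and $m_2-m_1$ do not both lie in $\bigcup_j\Sigma_j$. By symmetry, assume that $m_1-m_2$ does not. Then $b_{m_2}^{e_2}$ is trivial near $m_1$, so $g_2^{-1}g_1=b_{m_1}^{e_1}$ near $m_1$. For large $j$, this element preserves the ball $m_1+\Sigma_j$ and acts on it as a non-trivial translation. This contradicts the hypothesis.

Hence $m_1=m_2$ and $g_2^{-1}g_1=b_{m_1}^{e_1-e_2}$ on $E$. The same contradiction arises unless $e_1=e_2$. So the two germs coincide, and the original ones were equivalent.
\end{proof}

\begin{claim}\label{SecondClaim}
If $A_E$ contains a non-trivial translation for some ball $E\subseteq D$, then $S$ is tame over a ball contained in $E$.
\end{claim}
\begin{proof}
Let $1\neq t^\delta\in A_E$. After shrinking $E$ we may assume that it is a coset of $\delta\Z_2$, so that $t^\delta$ acts minimally on it.

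We next arrange that $A_E$ contains $\Theta_\delta$ and has finite index in $A$. This is automatic if $G=\Lambda$. If $G=\Omega$, some positive power of $h$ preserves $E$, and it is affine on some ball $E'\subseteq E$, with slope different from $1$. Composing it with a power of $t^\delta$, we get an element of $A_{E'}$ of the same slope. The ball $E'$ is a coset of $2^i\delta\Z_2$ for some $i\geq0$. We replace $(E,\delta)$ by $(E',2^i\delta)$ and apply (A1).

Let $a\in J_E$ have slope $\lambda$. The set of points of $E$ at which the germ of $a$ is a germ of $S$ is open and non-empty. It is invariant under $\Theta_\delta$, because $a=t^{\lambda c}at^{-c}$ and $t^{\lambda c},t^{-c}\in A_E$ for all $c\in\delta\Delta$. It is therefore all of $E$. It follows that $J_E$ is a group. It contains $A_E$, so it is finitely generated. By compactness, some finitely generated $H\leq S$ has all the germs over $E$ of a finite generating set of $J_E$. Then $H$ has all the affine germs of $S$ over $E$.

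A singular germ over $E$ has its source and target in $\Delta\cap E$. This set has finitely many $\Theta_\delta$-orbits; let $P$ be a set of representatives. After composing with germs of $H$, we need only consider germs of $S$ over $P$.

By Lemma~\ref{lem:germs} and \eqref{eq:conj}, the group of germs of $G$ fixing $m\in P$ is isomorphic to $A$, via $b_m^e\mapsto t^e$ and, if $G=\Omega$, $t^m\mu t^{-m}\mapsto\mu$. The germs of $S$ fixing $m$ form a subgroup of it, and this subgroup is finitely generated. This is clear if $G=\Lambda$. If $G=\Omega$ it follows from (A1), because $A_E$ has finite index and so contains a non-trivial power of $t^m\mu t^{-m}$.

Add to $H$ finitely many elements of $S$ whose germs generate these subgroups. For each pair of points of $P$ joined by a germ of $S$, add also one element of $S$ joining them. The resulting group has all the germs of $S$ over $E$.
\end{proof}

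\begin{claim}\label{ThirdClaim}
Suppose that $A_E\neq\{1\}$ for some ball $E\subseteq D$, but that no $A_{E'}$ with $E'\subseteq D$ contains a non-trivial translation. Then $S$ is tame over a ball contained in $E$.
\end{claim}
\begin{proof}
Here $G=\Omega$. Commutators in $A$ are translations, so every $A_{E'}$ is abelian. Let $1\neq a_0\in A_E$, with fixed point $z$. By (A2) we may shrink $E$ so that $a_0$ acts minimally on it.

Let $a\in J_E$ agree with an element of $S$ on a ball $E'\subseteq E$. For suitable $i$ and $j\geq1$, both $a_0^ia$ and $a_0^j$ lie in $A_{E'}$, so they commute. By (A2), $a$ lies in the cyclic group $\Stab_A(z)$ and commutes with $a_0$. The set of points of $E$ at which the germ of $a$ is a germ of $S$ is thus open, non-empty and $a_0$-invariant, so it equals $E$. Hence $J_E$ is a cyclic group. As in Claim~\ref{SecondClaim}, some finitely generated subgroup of $S$ has all the affine germs of $S$ over $E$.

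Finally, $S$ has no singular germ over $E$. Such a germ $ab_m^e$ agrees with $a$ on $m+2^j(3+8\Z_2)$ and with $at^{2^{j+4}e}$ on $m+\Sigma_j$, for all large $j$. These two maps would lie in $J_E$, but they cannot both fix $z$.
\end{proof}

\begin{cor}\label{cor:tame}
Let $S\leq G$. Suppose that every orbit closure of $S$ contains a ball $D$ for which there is $h\in S$ as in Proposition~\ref{prop:tame}. Then $S$ is tame.
\end{cor}
\begin{proof}
The orbit closures are open, hence finite in number. In each of them choose one ball over which $S$ is tame. By compactness there is a finite set $R\subseteq S$ such that every point of $\Z_2$ is sent into one of the chosen balls by an element of $R$. The source and the target of a germ of $S$ lie in the same orbit closure, so they are sent into the same ball. Thus every germ of $S$ is a product of a germ of $S$ over a chosen ball and two germs of $\langle R\rangle$.
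\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBranch}]
The group $\Lambda$ is regular branch and torsion-free by Proposition~\ref{prop:branch} and Lemma~\ref{lem:parity}. Let $W$ be weakly maximal and not parabolic. Parabolic subgroups have infinite index, so $W$ is contained in none of them. Every point of $\Z_2$ is therefore moved by an element of $W$. By Lemma~\ref{lem:parity} and Corollary~\ref{cor:tame}, $W$ is tame. Lemma~\ref{lem:count} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmWeak}]
The group $\Omega$ is weakly regular branch by Proposition~\ref{prop:branch}. Let $W$ be weakly maximal. If $\chi(W)=0$, then $W=\ker\chi$. So assume that there is $h\in W$ with $\chi(h)\neq0$.

We first show that $\langle h\rangle$ has only countably many non-open orbit closures. Let $C_0$ be an orbit closure of $\langle h\rangle$ that contains no rational point. By Lemma~\ref{lem:germs} and compactness, for large $n$ the element $h$ is affine on every ball of level $n$ that meets $C_0$. These balls are permuted by $h$. So a positive power of $h$ preserves one of them and is affine on it, with slope different from $1$. By (A2), $C_0$ contains a ball, hence is open. Thus every non-open orbit closure of $\langle h\rangle$ contains a rational point.

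Suppose that $W$ has a non-open orbit closure $C$. It is nowhere dense, so finitely many translates of $C$ cannot cover $\Z_2$. Since $\Omega$ acts minimally, the setwise stabilizer of $C$ has infinite index, and so it equals $W$. Now $C$ is a countable union of non-open orbit closures of $\langle h\rangle$. By Baire's theorem one of them, $C_0$, has non-empty interior in $C$. As $W$ is minimal on the compact set $C$, we get $C=g_1C_0\cup\dots\cup g_rC_0$ for some $g_i\in W$. There are countably many choices for $h$, $C_0$ and the $g_i$, hence countably many such $W$.

Suppose now that all orbit closures of $W$ are open. By Baire's theorem, each contains an open orbit closure $O$ of $\langle h\rangle$. If $D\subseteq O$ is a ball, the least positive power of $h$ that preserves $D$ acts minimally on $D$, and $\chi$ does not vanish on it. By Corollary~\ref{cor:tame}, $W$ is tame, and by Lemma~\ref{lem:count} there are only countably many such $W$.

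It remains to examine the parabolic subgroups. If $\xi$ is irrational, an element fixing $\xi$ has an affine germ there, and this germ is trivial by (A2). So $\Stab_\Omega(\xi)$ is contained in $\ker\chi$, properly because $t$ moves $\xi$. It is therefore not weakly maximal.

If $\xi$ is rational, then $(9^k-1)\xi\in\Z[1/3]$ for some $k\geq1$, so $\xi$ is fixed by an element of $A$ of slope $9^k$. By Lemma~\ref{lem:maxn}, $\Stab_\Omega(\xi)\Rist_\Omega(n)$ has finite index for every $n$. By Lemma~\ref{lem:criterion}, $\Stab_\Omega(\xi)$ is weakly maximal.
\end{proof}

\end{document}
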